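\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\bt}{\boxtimes}
\newcommand{\G}{\mathcal G}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}

\title{Cancellation for algebraic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
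Cancellation theorems are proved for rational dynamical systems of any dimension in characteristic zero. A system $Z$ without nonconstant invariant rational functions can be cancelled from every cartesian product, up to isogeny, if and only if $Z\times Z$ has no such functions either. If $Z$ admits no nonconstant equivariant map to an affine transformation of a commutative algebraic group, then it can be cancelled up to birational conjugacy, and it factors uniquely into indecomposable systems. Applications are given to cartesian roots, to centralisers, and to conjugacy in Cremona groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Let $k$ be an algebraically closed field of characteristic zero. A \emph{rational dynamical system}, or just a \emph{system}, is an irreducible variety $X$ over $k$ together with a dominant rational map $f:X\dto X$, which we often suppress. Systems are \emph{conjugate}, written $X\cong Y$, if there is an equivariant birational map between them. Products carry the coordinatewise dynamics. Our subject is Zariski's cancellation problem in this category: for which $Z$ does $X\times Z\cong Y\times Z$ force $X\cong Y$?

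When all the maps are the identity this is the usual birational cancellation problem, which has a negative answer already for $Z$ a projective space~\cite{bcss}. We are interested in the case where $Z$ has no nonconstant invariant rational function. There are still two obstructions.

The first comes from translations. The map $(x,z)\mapsto(x+z,z)$ shows that
\[
(\AA^1,x)\times(\AA^1,z+1)\ \cong\ (\AA^1,x+1)\times(\AA^1,z+1).
\]
The second is milder. Shioda~\cite{shioda} found elliptic curves with $E_1\times E\cong E_2\times E$ and $E_1\not\cong E_2$, and we may equip all three with multiplication by~$2$. Here the two factors are at least related by a finite correspondence.

\begin{definition}
Systems $(X,f)$ and $(Y,g)$ are \emph{isogenous}, written $X\sim Y$, if some irreducible subvariety of $X\times Y$ is periodic under $f\times g$ and projects dominantly, with finite generic fibres, to both $X$ and $Y$.
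\end{definition}

These examples suggest two conditions on $Z$.

\begin{definition}\label{def:main}
A system $Z$ is \emph{weakly mixing} if every invariant rational function on $Z\times Z$ is constant.

An \emph{affine system} is a connected commutative algebraic group $G$ with a map $g\mapsto\varphi(g)+b$, where $\varphi$ is a surjective endomorphism and $b\in G$. A system $Z$ is \emph{affine-free} if every equivariant rational map from $Z$ to an affine system is constant.
\end{definition}

Affine-free systems are weakly mixing (Proposition~\ref{prop:af}). We show that once the first obstruction is excluded, cancellation holds up to isogeny.

\begin{theorem}\label{thm:isog}
Suppose $Z$ has no nonconstant invariant rational function. The following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is weakly mixing.
\item[(ii)] For all systems $X$ and $Y$, if $X\times Z\sim Y\times Z$ then $X\sim Y$.
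\item[(iii)] For all systems $X$ and $Y$, if $X\times Z\cong Y\times Z$ then $X\sim Y$.
\end{itemize}
\end{theorem}

Once both are excluded, cancellation holds exactly. Call a positive-dimensional system \emph{indecomposable} if it is not conjugate to a product of two positive-dimensional systems.

\begin{theorem}\label{thm:exact}
Suppose $Z$ is affine-free.
\begin{itemize}
\item[(a)] For all systems $X$ and $Y$, if $X\times Z\cong Y\times Z$ then $X\cong Y$.
\item[(b)] If $Z\cong Z_1\times\cdots\times Z_n$ with each $Z_i$ indecomposable, then the resulting subfields $k(Z_i)\subseteq k(Z)$ are unique up to order.
\end{itemize}
\end{theorem}

These are proved in Sections~\ref{sec:isog} and~\ref{sec:exact}, respectively. Nothing is assumed about $X$ and $Y$, and the maps need be neither regular nor invertible.

Let us describe the precedents. For complete varieties up to isomorphism, and without dynamics, abelian varieties are known to be responsible for the failure of cancellation; see Fujita~\cite{fujita} and Horst~\cite{horst}. Those results do not apply here, as our varieties may all be rational and it is only the dynamics that distinguishes the factors. For products of one-dimensional systems, much finer information is available from the classifications of invariant subvarieties by Medvedev and Scanlon~\cite{ms} and by Pakovich~\cite{pakovich}. Descent of systems up to isogeny was studied by Chatzidakis and Hrushovski~\cite{ch}. We know of no earlier cancellation theorem for general rational maps.

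The dynamical input we need is the theorem of Bell, Moosa and Satriano~\cite{bms}, in the form given by Kamensky and Moosa~\cite{km}, that a failure of weak mixing is always explained by an algebraic group. The overall shape of our argument is that of the Krull--Remak--Schmidt theorem, with affine-free systems in the role of perfect groups. A product decomposition gives an invariant projector on the space of rational vector fields. Under weak mixing, the variables of an invariant tensor on a product separate. The integrability of two decompositions then forces the off-diagonal part of one projector, relative to the other, to be built from \emph{closed} $1$-forms. Closed forms in turn come from commutative algebraic groups.

\subsection{Applications}
Being affine-free is often easy to check. We show in Section~\ref{sec:app} that it holds for H\'enon maps, and for every endomorphism of $\PP^N$ of degree at least two that has no reducible totally invariant hypersurface. On $\PP^1$, in degree $d\geq2$, this excludes only the conjugates of $z^{\pm d}$. In particular, Chebyshev and Latt\`es maps can be cancelled exactly. We also obtain:

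\begin{theorem}[Appearing as Corollaries~\ref{cor:roots} and~\ref{cor:cent} below]
Suppose $X$ is affine-free and $n\geq 1$. If $X^n\cong Y^n$ then $X\cong Y$. If $X$ is also indecomposable, then the birational centraliser of $X^n$ is the wreath product of that of $X$ with $S_n$.
\end{theorem}

\subsection{Plan of the paper}
Section~\ref{sec:lin} develops the linear algebra of weak mixing. We do this over an arbitrary base difference field, because general $X$ and $Y$ are handled by passing to generic fibres over their largest common image. Section~\ref{sec:dyn} translates Definition~\ref{def:main} into this language. The two main theorems occupy Sections~\ref{sec:exact} and~\ref{sec:isog}, and the applications are in Section~\ref{sec:app}.

\subsection{Conventions}
A \emph{$\sigma$-field} is a field $F\supseteq k$ of finite transcendence degree with a $k$-algebra endomorphism $\sigma$. So $F$ is algebraic over $\sigma(F)$. Systems correspond to finitely generated $\sigma$-fields, via $\sigma=f^*$. Two systems are isogenous exactly when, after replacing both maps by their $m$-th iterates for some $m\geq 1$, their function fields embed in a $\sigma$-field that is algebraic over each. Isogeny is transitive: the dynamics maps the finite set of dominant components of a composite correspondence to itself, so one of them is periodic.

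An extension $F/K$ is \emph{regular} if $K$ is relatively algebraically closed in $F$. For regular extensions $E,L$ of $K$, we write $E\bt_KL$, or $E\bt L$, for the fraction field of $E\otimes_KL$. It is naturally a $\sigma$-field when $E$, $L$ and $K$ are.

We write $\Der_K(F)$ for the space of $K$-linear derivations of $F$, and $F^{\G}$ for the subfield killed by a set $\G$ of derivations. Derivations extend uniquely to algebraic extensions, and $F^{\Der_K(F)}=K$ when $F/K$ is regular.

\section{The linear algebra of weak mixing}\label{sec:lin}

\subsection{Finite elements}
A \emph{$\sigma$-module} over a $\sigma$-field $F$ is a finite-dimensional $F$-vector space $N$ with a semilinear map $\sigma:N\to N$ taking bases to bases. Duals, tensor products and base extensions of $\sigma$-modules are $\sigma$-modules. The main examples are $\Omega_{F/K}$ and its dual $\Der_K(F)$, for a $\sigma$-subfield $K$. On the latter, $\sigma$ is determined by $(\sigma\xi)(\sigma a)=\sigma(\xi a)$.

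An element $v\in N$ is \emph{finite over $K$} if $v,\sigma v,\sigma^2v,\dots$ span a finite-dimensional $K$-space. These elements form a $\sigma$-stable $K$-subspace $\Fin_K(N)$.

\begin{lemma}\label{lem:indep}
Suppose $F/K$ is regular and $N$ is a $\sigma$-module over $F$. Then $\sigma$ preserves $K$-linear independence in $N$. In particular, every finite-dimensional $\sigma$-stable $K$-subspace of $N$ is a $\sigma$-module over $K$.
\end{lemma}

\begin{proof}
As $\sigma(F)/\sigma(K)$ is regular and $K/\sigma(K)$ is algebraic, $\sigma(F)$ and $K$ are linearly disjoint over $\sigma(K)$. Apply this to coordinates in a basis of the form $\sigma(e_1),\dots,\sigma(e_n)$.
\end{proof}

\begin{definition}
A regular extension $E/K$ of $\sigma$-fields is \emph{weakly mixing} if, for every regular $\sigma$-field extension $L/K$, all elements of $E\bt L$ fixed by $\sigma$ lie in $L$.
\end{definition}

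The name is borrowed from ergodic theory~\cite{furstenberg}. In model theory this is orthogonality to the fixed field.

\begin{lemma}\label{lem:perm}
Suppose $E/K$ is weakly mixing and $L/K$ is regular.
\begin{itemize}
\item[(a)] Every intermediate $\sigma$-field of $E/K$ is weakly mixing over $K$.
\item[(b)] $E\bt L$ is weakly mixing over $L$. If $L/K$ is weakly mixing then so is $E\bt L/K$.
\item[(c)] An algebraic $\sigma$-field extension $E'$ of $E$ that is regular over $K$ is weakly mixing over $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate. For (c), the minimal polynomial over $E\bt L$ of a fixed element of $E'\bt L$ has fixed coefficients. So the element is algebraic over $L$, and hence lies in $L$.
\end{proof}

\begin{lemma}\label{lem:wm}
Suppose $F/K$ is weakly mixing.
\begin{itemize}
\item[(a)] If $N$ is a $\sigma$-module over $F$, then $K$-linearly independent elements of $\Fin_K(N)$ are $F$-linearly independent. In particular, $\Fin_K(F)=K$.
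\item[(b)] If $V$ is a $\sigma$-module over $K$, then every $\sigma$-submodule of $V\otimes_KF$ is defined over $K$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V$ be a $\sigma$-module over $K$, and let $v$ be a column vector listing a basis, so that $\sigma v=Mv$ with $M$ invertible. Put $L=K(\Theta)$, where $\Theta$ is a square matrix of indeterminates and $\sigma\Theta=\Theta M^{-1}$. The entries $w_i$ of $\Theta v$ form a basis of $V\otimes_KL$ fixed by $\sigma$. By weak mixing, the fixed elements of $F(\Theta)$ lie in $L$.

For (a), take $V$ to be any finite-dimensional $\sigma$-stable $K$-subspace of $N$. If the $w_i$ were dependent over $F(\Theta)$, a shortest relation, normalised so that one coefficient is $1$, would have fixed coefficients. This contradicts their independence over $L$. So the entries of $v$ are independent over $F$.

For (b), extend the submodule to $F(\Theta)$. Its reduced echelon basis with respect to the $w_i$ is unique, and so is fixed by $\sigma$. The submodule is thus defined over $L$ as well as over $F$, and therefore over $L\cap F=K$.
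\end{proof}

We also need a standard fact about derivations.

\begin{lemma}\label{lem:const}
Suppose $C,D$ are regular over $K$ and $\G\subseteq\Der_K(C)$. Extend the elements of $\G$ to $C\bt D$ so that they kill $D$. Then $(C\bt D)^{\G}=C^{\G}\bt D$.
\end{lemma}

\begin{proof}
Suppose $\G$ kills $a$. The set of $r\in C\otimes D$ with $ra\in C\otimes D$ is a nonzero $C$-subspace stable under $\G$. Expand its elements in a $K$-basis of $D$, and choose a nonzero $r$ with fewest terms and with one coefficient equal to $1$. Then $\G$ kills $r$ and $ra$, so both lie in $C^{\G}\otimes D$.
\end{proof}

\subsection{Separation of variables}
We treat products and products up to isogeny together.

\begin{definition}
A \emph{splitting} of a $\sigma$-field $F$ over $K$ is a pair $(A,B)$ of intermediate $\sigma$-fields, regular and algebraically independent over $K$, of one of two types:
\begin{itemize}
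\item[(I)] $F=AB$, so that $F=A\bt B$; or
\item[(II)] $K,A,B,F$ are algebraically closed and $F$ is algebraic over $AB$.
\end{itemize}
\end{definition}

If $B/K$ is weakly mixing then so is $F/A$, by Lemma~\ref{lem:perm}.

\begin{proposition}\label{prop:sep}
Suppose $(A,B)$ is a splitting of $F$ over $K$, with $B/K$ weakly mixing, and $N$ is a $\sigma$-module over $B$. Then
\[
\Fin_A(F\otimes_BN)=A\otimes_K\Fin_K(N).
\]
\end{proposition}

\begin{proof}
Let $V$ denote the left-hand side. It contains the right-hand side, and $\dim_AV\leq\dim_BN$ by Lemma~\ref{lem:wm}(a). Among all $\sigma$-fields $F_0$ with a splitting $(A_0,B)$ over $K$ of the given type, choose one for which the corresponding space $V_0$ has maximal dimension.

In type (I) put $F'=F\bt_BF_0$ and $A'=AA_0$. In type (II) take the algebraic closures of these fields, with any extension of $\sigma$. Then $(A',B)$ is a splitting of $F'$, and $A'$ is linearly disjoint from $F_0$ over $A_0$. By maximality, $\Fin_{A'}(F'\otimes_BN)$ is spanned by $V_0$. It contains $V$. So, fixing a basis of $N$, each coordinate $\phi\in F$ of an element of $V$ can be written as
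\begin{equation}\label{eq:sep}
\phi=\sum_i a_i\psi_i\qquad\text{with }a_i\in A',\ \psi_i\in F_0.
\end{equation}

We deduce that $\phi\in A\otimes_KB$ by specialising $A_0$. In type (I), \eqref{eq:sep} is an identity $\phi(x,z)=\sum a_i(x,t)\psi_i(t,z)$ of rational functions on a product of three geometrically integral $K$-varieties. Evaluating $t$ at a general closed point, with residue field $K_1$, shows that $\phi$ lies in $(A\otimes_KB)\otimes_KK_1\subseteq F\otimes_KK_1$. As $\phi\in F$, it lies in $A\otimes_KB$.

In type (II), let $t$ be a transcendence basis of $A_0/K$. It is algebraically independent over $F$. Choose nonzero $p\in A[t]$ and $q\in B[t]$ such that the $pa_i$ are integral over $A[t]$ and the $q\psi_i$ are integral over $B[t]$. Evaluate $t$ at a tuple from $K$ where $pq$ does not vanish. This homomorphism $F[t]\to F$ extends to the integral closure of $F[t]$ in $F'$, and the extension sends $pa_i$ into $A$ and $q\psi_i$ into $B$. Again $\phi\in A\otimes_KB$.

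So $V\subseteq A\otimes_KN$. Let $U\subseteq N$ be the least $K$-subspace with $V\subseteq A\otimes_KU$. It is finite-dimensional, and is spanned by the $n_j$ occurring in elements $\sum a_j\otimes n_j$ of $V$ with the $a_j$ independent over $K$. By Lemma~\ref{lem:indep} the $\sigma a_j$ are also independent, so $\sigma n_j\in U$. Hence $U\subseteq\Fin_K(N)$.
\end{proof}

\begin{corollary}\label{cor:sep}
In the same situation, for any $\sigma$-module $M$ over $A$,
\[
\Fin_K(M\otimes_AF\otimes_BN)=\Fin_K(M)\otimes_K\Fin_K(N).
\]
\end{corollary}

\begin{proof}
Let $V$ be a finite-dimensional $\sigma$-stable $K$-subspace of $M\otimes F\otimes N$. Expand its elements in an $A$-basis of $M$. The coefficients span a finite-dimensional $A$-subspace of $F\otimes_BN$. This subspace does not depend on the basis, and so is $\sigma$-stable. By Proposition~\ref{prop:sep}, $V\subseteq M\otimes_K\Fin_K(N)$. Now expand in a $K$-basis of $\Fin_K(N)$. For the same reason, the coefficients span a finite-dimensional $\sigma$-stable $K$-subspace of $M$. The reverse inclusion is clear.
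\end{proof}

Given a splitting $(A,B)$, we regard $\Der_K(A)$ as a subspace of $\Der_K(F)$ by letting it kill $B$, and similarly for $\Der_K(B)$. We then have a decomposition of $\sigma$-modules
\[
\Der_K(F)=T_A\oplus T_B,
\]
where $T_A=F\otimes_A\Der_K(A)=\Der_B(F)$ and $T_B=F\otimes_B\Der_K(B)=\Der_A(F)$. The \emph{projector} of $(A,B)$ is the projection onto $T_A$ along $T_B$. It is fixed by $\sigma$. It commutes with $\ad\xi=[\xi,-]$ for every $\xi\in\Der_K(A)+\Der_K(B)$, since such a $\xi$ preserves both $A$ and $B$.

When $F/K$ is weakly mixing, Corollary~\ref{cor:sep} and Lemma~\ref{lem:wm}(a) give the following.
\begin{itemize}
\item[(S1)] Every finite derivation of $F/K$ lies in $\Der_K(A)+\Der_K(B)$, and every finite $1$-form lies in $\Omega_{A/K}+\Omega_{B/K}$.
\item[(S2)] Every finite endomorphism of $T_A$ preserves $\Der_K(A)$, and similarly for $B$.
\item[(S3)] Every finite $F$-linear map $T_B\to T_A$ has the form $\sum\xi_i\otimes\omega_i$ with finite $\xi_i\in\Der_K(A)$ and finite $\omega_i\in\Omega_{B/K}$.
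\end{itemize}
The next lemma reduces cancellation to this case.

\begin{lemma}\label{lem:base}
Suppose $(A,B_0)$ and $(C,D_0)$ are splittings of $F$ over $k$ of the same type, with $B_0$ and $D_0$ weakly mixing over $k$. Put $K=A\cap C$. Let $B,D$ be $KB_0,KD_0$ in type \textup{(I)}, and their algebraic closures in type \textup{(II)}. Then $(A,B)$ and $(C,D)$ are splittings of $F$ over $K$, and $F/K$ is weakly mixing.
\end{lemma}

\begin{proof}
Since $F$ is regular over $A$ and over $C$, it is regular over $K$, and the first assertion follows. Let $L/K$ be regular and let $a\in F\bt_KL$ be fixed. As $F/A$ and $F/C$ are weakly mixing, $a$ lies in both $A\bt_KL$ and $C\bt_KL$. So it is killed by $\G=\Der_A(F)\cup\Der_C(F)$. Since $F^{\G}=K$, Lemma~\ref{lem:const} gives $a\in L$.
\end{proof}

\section{Algebraic dynamics and closed forms}\label{sec:dyn}

\noindent
We now connect Section~\ref{sec:lin} with Definition~\ref{def:main}.

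\begin{fact}[{\cite[Corollaries A and B]{bms}, \cite[Corollary 3.9, Theorem 5.1, Corollary 5.4]{km}}]\label{fact:km}
For a system $Z$ the following are equivalent:
\begin{itemize}
\item[(i)] $Z$ is not weakly mixing.
\item[(ii)] For some system $S$, there is an invariant rational function on $Z\times S$ that does not come from $S$.
\item[(iii)] $Z$ has a dominant equivariant rational map to a positive-dimensional system $(V,h)$, where $h$ is an element of an algebraic group acting on $V$.
\end{itemize}
\end{fact}

It follows that $Z$ is weakly mixing if and only if $k(Z)/k$ is. Indeed, the field of definition of a fixed element of $L(Z)=k(Z)\bt L$ is a finitely generated $\sigma$-subfield of $L$, so only finitely generated $L$ need be tested. By Lemma~\ref{lem:perm}, weak mixing passes to images and to generically finite covers. It also passes to iterates, because the invariants of an iterate are algebraic over those of the map.

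\begin{corollary}\label{cor:trans}
Suppose $Z$ has no nonconstant invariant rational function and is not weakly mixing. Then $Z$ has a dominant equivariant rational map to a positive-dimensional affine system $(G,\,g\mapsto g+b)$, where $b$ generates a dense subgroup of $G$.
\end{corollary}

\begin{proof}
Take $(V,h)$ as in (iii), and let $H$ be the Zariski closure of the group generated by $h$. It is commutative and has no nonconstant rational invariants on $V$. By Rosenlicht's theorem it has a dense orbit, and this orbit is a connected quotient group of $H$.
\end{proof}

\begin{fact}[See \cite{fw}]\label{fact:fw}
Every closed rational $1$-form on an irreducible variety over $k$ is the pullback of an invariant form under a rational map to a connected commutative algebraic group.
\end{fact}

Briefly, on a smooth affine open set the de Rham class of the form comes from the semiabelian Albanese variety. It is therefore represented by an invariant form on the universal vector extension. The Albanese map lifts to that extension, and the remaining exact form comes from $\mathbb G_a$. We need an equivariant version.

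\begin{lemma}\label{lem:alb}
Let $(S,h)$ be a system, and $\Lambda$ a finite-dimensional $\sigma$-stable $k$-space of closed rational $1$-forms on $S$. There is an equivariant rational map $\alpha:S\dto G$ to an affine system such that each element of $\Lambda$ is the pullback of an invariant form. If $S$ is weakly mixing, we may take $\alpha$ dominant and the map on $G$ to be a group endomorphism.
\end{lemma}

\begin{proof}
By Fact~\ref{fact:fw} and taking products, there are $\alpha:S\dto G$ and a linear map $\theta$ from $\Lambda$ to the invariant forms on $G$ with $\alpha^*\theta(\omega)=\omega$. We make three normalisations.

First, after translating and shrinking $G$, the differences $\alpha(s)-\alpha(s')$ generate $G$. So for some $r$ the map $S^{2r}\dto G$ given by $\sum(\alpha(s_i)-\alpha(s_i'))$ is dominant. In particular, $\alpha^*$ is injective on invariant forms. Second, after passing to a quotient, $\theta(\Lambda)$ vanishes on no positive-dimensional algebraic subgroup. Third, if $\alpha$ factors through an isogeny $G'\to G$ of connected groups, then $k(G')$ embeds over $k(G)$ in $k(S^{2r})$. This bounds the degree of the isogeny. Replacing $G$ by such a $G'$ of maximal degree, we may assume that $\alpha$ factors through no isogeny of degree greater than one.

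Let $H\leq G\times G$ be the connected subgroup generated by differences of values of $(\alpha,\alpha\circ h)$. It projects onto both factors. For $\omega\in\Lambda$, the form $(\theta(\sigma\omega),-\theta(\omega))$ pulls back to zero on $S$, and so vanishes on $H$. By the second normalisation $H\cap(0\times G)$ is finite. The first projection $H\to G$ is therefore an isogeny through which $\alpha$ factors, and hence is an isomorphism. So $H$ is the graph of a surjective endomorphism $\varphi$, and $\alpha\circ h=\varphi\circ\alpha+b$ for some $b\in G$.

Suppose $S$ is weakly mixing. Pullbacks of invariant forms are finite over $k$, so Lemma~\ref{lem:wm}(a) shows that $d\alpha$ has rank $\dim G$. Thus $\alpha$ is dominant. The class of $\alpha(s)-\alpha(s')$ in $G/(\varphi-1)G$ is invariant on $S\times S$, so $\varphi-1$ is surjective. The affine map then has a fixed point, which we take as the origin.
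\end{proof}

Call an extension $E/K$ \emph{affine-free} if it is weakly mixing and $\Fin_K(\Omega_{E/K})$ contains no nonzero closed form.

\begin{proposition}\label{prop:af}
A system $Z$ is affine-free if and only if $k(Z)/k$ is. Affine-free extensions are preserved under passing to intermediate $\sigma$-fields, regular base extension, and products.
\end{proposition}

\begin{proof}
If $Z$ is affine-free then it has no nonconstant invariant function, as this would be a map to $(\mathbb G_a,\mathrm{id})$. It is weakly mixing by Corollary~\ref{cor:trans}, and has no nonzero finite closed form by Lemma~\ref{lem:alb}. Conversely, a nonconstant equivariant map to an affine system pulls some invariant form back to a nonzero finite closed form.

For the second statement, weak mixing is preserved by Lemma~\ref{lem:perm}. The condition on forms clearly passes to intermediate fields. It passes to base extensions by Proposition~\ref{prop:sep}, and to products by (S1).
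\end{proof}

\section{The cancellation theorem}\label{sec:exact}

\noindent
Our goal here is Theorem~\ref{thm:exact}. All splittings in this section are of type (I).

\subsection{Comparing two splittings}
Fix a weakly mixing extension $F/K$ with splittings $(A,B)$ and $(C,D)$, whose projectors are $Q$ and $P$, respectively.

\begin{proposition}\label{prop:closed}
If $B/K$ is affine-free then $P(T_B)\subseteq T_B$.
\end{proposition}

\begin{proof}
Consider the following blocks of $P$, each of which is fixed by $\sigma$:
\[
L=QPQ,\qquad W=QP(1-Q),\qquad M=(1-Q)P(1-Q).
\]
We must show that $W=0$. By (S2), $L$ preserves $\Der_K(A)$ and $M$ preserves $\Der_K(B)$. By (S3), $W=\sum\xi_i\otimes\omega_i$ with finite $\xi_i\in\Der_K(A)$ and finite $\omega_i\in\Omega_{B/K}$. Take both families independent over $K$. By Lemma~\ref{lem:wm}(a) they are then independent over $F$. As $B/K$ is affine-free, it suffices to prove that each $\omega_i$ is closed. Below, $u$ and $v$ range over $\Der_K(B)$, so that $Pu=Mu+Wu$.

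\smallskip\noindent
\emph{Step 1: the $\xi_i$ commute.}
Applying (S1) to $(C,D)$, we have $\xi_j\in\Der_K(C)+\Der_K(D)$. So $\ad\xi_j$ commutes with $P$. It also commutes with $Q$, and hence with $W$. Since $[\xi_j,u]=0$ and $\xi_j$ kills $B$,
\[
0=[\xi_j,Wu]=\sum_i\omega_i(u)[\xi_j,\xi_i].
\]
The $\omega_i$ are independent over $B$, so $[\xi_j,\xi_i]=0$. In particular $[Wu,Wv]=0$.

\smallskip\noindent
\emph{Step 2: each $\beta=d\omega_i$ satisfies}
\begin{equation}\label{eq:mixed}
\beta(Mu,v)+\beta(u,Mv)=\beta(u,v).
\end{equation}
Both $T_C$ and $T_D$ are closed under brackets. Adding the resulting identities $(1-P)[Pu,Pv]=0$ and $P[(1-P)u,(1-P)v]=0$ gives the Nijenhuis identity
\[
[Pu,Pv]=P\big([Pu,v]+[u,Pv]-[u,v]\big).
\]
For $\eta\in B\otimes_K\Der_K(A)$, write $u\cdot\eta=[u,\eta]$. This operation applies $u$ to the coefficients in $B$, so it commutes with $L$. Applying $Q$ to the Nijenhuis identity and using Step~1,
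\[
Mu\cdot Wv-Mv\cdot Wu=W\big([Mu,v]+[u,Mv]-[u,v]\big)+u\cdot LWv-v\cdot LWu.
\]
From $P^2=P$ we have $LW=W-WM$. Substitute this, and put
\[
dW(u,v)=u\cdot Wv-v\cdot Wu-W[u,v]=\sum_i d\omega_i(u,v)\,\xi_i.
\]
The identity becomes $dW(Mu,v)+dW(u,Mv)=dW(u,v)$. As the $\xi_i$ are independent, this is \eqref{eq:mixed}.

\smallskip\noindent
\emph{Step 3: $\beta=0$.}
By (S1) for $(C,D)$, the form $\omega_i$ lies in $\Omega_{C/K}+\Omega_{D/K}$. Hence $\beta(T_C,T_D)=0$, and so $\beta(Pu,(1-P)v)=0$. Since $\beta$ comes from $B$, this says that $\beta(Mu,v-Mv)=0$. Using antisymmetry,
\[
\beta(Mu,v)=\beta(Mu,Mv)=\beta(u,Mv).
\]
Now \eqref{eq:mixed} reads $\beta(u,v)=2\beta(u,Mv)$. Replacing $u$ by $Mu$ gives $\beta(Mu,v)=2\beta(Mu,Mv)$. Comparing with the display, $\beta(Mu,Mv)=0$. Hence $\beta(u,v)=0$.
\end{proof}

The next lemma returns us from vector fields to subfields. It does not assume that anything is affine-free, so the roles of the four fields may be permuted.

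\begin{lemma}\label{lem:fields}
If $P(T_B)\subseteq T_B$ then $A=(A\cap C)\bt(A\cap D)$.
\end{lemma}

\begin{proof}
We have $T_B=(T_B\cap T_C)\oplus(T_B\cap T_D)$. The first summand is the image of $P(1-Q)P$. By (S2), it is spanned by a set $\G\subseteq\Der_K(C)$. Similarly, the second is spanned by a set $\G'\subseteq\Der_K(D)$. As $T_B=\Der_A(F)$, two applications of Lemma~\ref{lem:const} give $A=F^{\G\cup\G'}=C^{\G}\bt D^{\G'}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}
A \emph{direct factor} of $F/K$ is a member of a splitting. We call $F/K$ \emph{indecomposable} if $F\neq K$ and its only direct factors are $K$ and $F$. By induction on transcendence degree, every regular extension is a product of indecomposable ones. Part (b) of Theorem~\ref{thm:exact} is the case $K=k$ of the following.

\begin{theorem}\label{thm:ks}
Suppose $F/K$ is affine-free and $F=C_1\bt\cdots\bt C_n$, with each $C_i/K$ indecomposable. Then every direct factor of $F/K$ is the compositum of some of the $C_i$. Consequently, if $A\bt U$ and $C\bt U$ are affine-free and isomorphic over $K$, then $A$ and $C$ are isomorphic over $K$.
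\end{theorem}

\begin{proof}
Let $(A,B)$ be a splitting and put $D=C_2\cdots C_n$. All intermediate $\sigma$-fields are affine-free. So Proposition~\ref{prop:closed} and Lemma~\ref{lem:fields} apply with the four fields $A,B,C_1,D$ in any of their roles, and give
\begin{gather*}
A=(A\cap C_1)\bt(A\cap D),\\
C_1=(A\cap C_1)\bt(B\cap C_1),\qquad D=(A\cap D)\bt(B\cap D).
\end{gather*}
Thus $A\cap C_1$ is $K$ or $C_1$, and $A\cap D$ is a direct factor of $D$. The first assertion follows by induction on $n$.

In particular, the $C_i$ are all the indecomposable direct factors of $F$. So the multiset of their isomorphism classes over $K$ is an invariant of $F/K$. This invariant determines $F/K$ and is additive in products, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}(a)]
A conjugacy $X\times Z\cong Y\times Z$ gives a $\sigma$-field $F$ with splittings $(A,B_0)$ and $(C,D_0)$ over $k$. Here $A=k(X)$, $C=k(Y)$, and $B_0,D_0$ are copies of $k(Z)$. Let $K=A\cap C$, $B$ and $D$ be as in Lemma~\ref{lem:base}. Then $F/K$ is weakly mixing. Both $B$ and $D$ are isomorphic over $K$ to $K\bt_kk(Z)$, and so are affine-free over $K$.

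Proposition~\ref{prop:closed} and Lemma~\ref{lem:fields} give $A=(A\cap C)\bt_K(A\cap D)=A\cap D$. So $A\subseteq D$, and by symmetry $C\subseteq B$. These inclusions say that $T_C\subseteq T_B$ and $T_A\subseteq T_D$. Hence $Q(T_C)=0$ and $P(T_A)=0$. We may therefore apply Lemma~\ref{lem:fields} to $D$ and to $B$. With $U=B\cap D$ it gives
\[
D=A\bt_KU\qquad\text{and}\qquad B=C\bt_KU.
\]
As $B$ and $D$ are isomorphic over $K$, so are $A$ and $C$, by Theorem~\ref{thm:ks}. In particular, $X\cong Y$.
\end{proof}

\section{Cancellation up to isogeny}\label{sec:isog}

\noindent
We turn to Theorem~\ref{thm:isog}. All splittings in this section are of type (II).

\subsection{Common complements}
We first show that a family of isogenies with a weakly mixing parameter space yields a single isogeny.

\begin{proposition}\label{prop:descent}
Suppose $(A,B)$ and $(C,B)$ are splittings of $F$ over $k$, with $B/k$ weakly mixing. Suppose $A,C,B$ are the algebraic closures of $\sigma$-subfields $k(X),k(Y),k(S)$, for systems $X,Y,S$. Then $X\sim Y$.
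\end{proposition}

\begin{proof}
Let $Q$ and $P$ be the two projectors. Both have image $\Der_B(F)$, so $P-Q$ is a fixed element of $\Der_B(F)\otimes_B\Omega_{B/k}$. Applying Corollary~\ref{cor:sep} to each splitting,
\begin{equation}\label{eq:PQ}
P-Q=\sum_i\xi_i\otimes\omega_i,
\end{equation}
where the $\xi_i$ lie in both $\Der_k(A)$ and $\Der_k(C)$, and the $\omega_i\in\Omega_{B/k}$ are finite. Take both families independent over $k$. Their $k$-spans are then $\sigma$-stable. The $\omega_i$ are independent over $B$ by Lemma~\ref{lem:wm}(a), and the $\xi_i$ are independent over $B$ by linear disjointness.

We check that the $\omega_i$ are closed. For $u\in\Der_k(B)$, let $u^A$ and $u^C$ be its extensions killing $A$ and $C$, respectively. Then $u^C=u^A-\sum\omega_i(u)\xi_i$. Each $\xi_j$ commutes with $u^A$ and with $u^C$, so the $\xi_i$ commute with one another. The identity $[u^C,v^C]=[u,v]^C$ now reads $\sum d\omega_i(u,v)\xi_i=0$. So $d\omega_i=0$.

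Adjoining the coefficients of the $\xi_i$ and the $\omega_i$ replaces $k(X)$, $k(Y)$ and $k(S)$ by finite $\sigma$-stable extensions. We may thus assume that the $\xi_i$ are vector fields on $X$ and on $Y$, and that the $\omega_i$ are forms on $S$. By Lemma~\ref{lem:alb}, the $\omega_i$ are pullbacks of invariant forms under a dominant equivariant $\alpha:S\dto G$, where the map on $G$ is a group endomorphism.

Let $\Gamma\subseteq X\times Y\times S$ be the invariant subvariety with function field $k(X)k(Y)k(S)$. It is dominant and generically finite over both $X\times S$ and $Y\times S$. Work in a large algebraically closed field $\mathcal U\supseteq k$. For a generic point $(x,y,s)$ of $\Gamma$, a derivation $\eta\in\Der_k(\mathcal U)$, and $a_i\in\mathcal U$, equation \eqref{eq:PQ} gives
\begin{equation}\label{eq:move}
\eta(x)=\sum_i a_i\,\xi_i(x)\iff\eta(y)=\sum_i\big(a_i+\omega_i(\eta(s))\big)\,\xi_i(y).
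\end{equation}

By a \emph{chain} we mean a tuple $(x,y',x',y,s_1,s_2,s_3)$ such that:
\begin{itemize}
\item each $s_j$ is generic in $S$, with $\alpha(s_1)-\alpha(s_2)+\alpha(s_3)=0$;
\item $\trdeg k(s_1,s_2,s_3)=3\dim S-\dim G$;
\item $x$ is generic in $X$ over $k(s_1,s_2,s_3)$;
\item $(x,y',s_1)$, $(x',y',s_2)$ and $(x',y,s_3)$ are generic points of $\Gamma$.
\end{itemize}
To build a chain, take independent generic $g_1,g_2\in G$, and then independent generic points of the fibres of $\alpha$ over $g_1$, $g_2$ and $g_2-g_1$. Next take $x$, and finally choose $y'$, $x'$ and $y$ in turn, each from finitely many possibilities. Every chain arises in this way. So chains exist, and they have only finitely many Zariski loci over $k$. The coordinatewise dynamics takes chains to chains, because the map on $G$ is a homomorphism. Hence some chain has a periodic locus.

For this chain, let $\eta$ be any derivation with $\eta(x)=0$. Applying \eqref{eq:move} three times,
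\[
\eta(y)=\sum_i\big(\omega_i(\eta(s_1))-\omega_i(\eta(s_2))+\omega_i(\eta(s_3))\big)\,\xi_i(y).
\]
This vanishes, since the $\omega_i$ come from invariant forms and $\alpha(s_1)-\alpha(s_2)+\alpha(s_3)=0$. So $y$ is algebraic over $k(x)$. Both points are generic and $\dim X=\dim Y$. The locus of $(x,y)$ therefore witnesses $X\sim Y$.
\end{proof}

\subsection{A Fitting decomposition}
To produce common complements we imitate Fitting's lemma. The first step is a relative of the canonical base property. Its use of difference modules follows Pillay and Ziegler~\cite{pz}; compare also~\cite{chatzidakis}.

\begin{lemma}\label{lem:modular}
Suppose $F$ is an algebraically closed $\sigma$-field, $E$ and $C$ are algebraically closed $\sigma$-subfields, and $F/C$ is weakly mixing. Then
\[
\Der_E(F)+\Der_C(F)=\Der_{E\cap C}(F).
\]
\end{lemma}

\begin{proof}
Restriction to $C$ maps $\Der_E(F)$ onto a $\sigma$-submodule of $F\otimes_C\Der_k(C)$, of dimension $\trdeg(EC/E)$. By Lemma~\ref{lem:wm}(b), this submodule is spanned by a set $\G\subseteq\Der_k(C)$. Note that $C^{\G}=E\cap C$.

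Given elements of $E$ that are linearly dependent over $C$, take a shortest relation $\sum c_ie_i=0$ among them, with $c_1=1$. Each $\gamma\in\G$ extends to a derivation killing $E$, so $\sum\gamma(c_i)e_i=0$. By minimality all $c_i$ lie in $C^{\G}$. Thus $E$ and $C$ are linearly disjoint over $E\cap C$. The left-hand side of the claimed equality therefore has dimension $\trdeg(C/E\cap C)+\trdeg(F/C)$. This is the dimension of the right-hand side, which contains it.
\end{proof}

\begin{lemma}\label{lem:fitting}
Suppose $F/K$ is weakly mixing, with splittings $(A,B)$ and $(C,D)$ whose projectors are $Q$ and $P$. Put $e=(1-Q)(1-P)(1-Q)$, and let $n>\trdeg(F/K)$. Then
\[
B'=F^{\ker e^n}\qquad\text{and}\qquad B''=F^{\,\im e^n+T_A}
\]
form a splitting of $B$ over $K$, and $\trdeg(B'/K)$ is the rank of $e^n$.
\end{lemma}

\begin{proof}
Call a subspace of $T=\Der_K(F)$ \emph{algebraic} if it is $\Der_E(F)$ for an algebraically closed intermediate $\sigma$-field $E$. Intersections of algebraic subspaces are algebraic. Since $F$ is weakly mixing over each of $A,B,C,D$, Lemma~\ref{lem:modular} shows that adding one of $T_A,T_B,T_C,T_D$ to an algebraic subspace gives an algebraic subspace. Now
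\[
P(V)=(V+T_D)\cap T_C\qquad\text{and}\qquad P^{-1}(V)=(V\cap T_C)+T_D,
\]
and there are similar formulas for $1-P$ and $1-Q$. So $\ker e^n$ and $\im e^n+T_A$ are algebraic.

We have $T=\ker e^n\oplus\im e^n$ and $T_A\subseteq\ker e^n$. So these two algebraic subspaces have sum $T$ and intersection $T_A=\Der_B(F)$. The first fact says that $B'$ and $B''$ are algebraically independent over $K$. The second says that $B$ is the algebraic closure of $B'B''$.
\end{proof}

This splitting is over $K$, whereas our systems are over $k$. The next lemma removes the discrepancy.

\begin{lemma}\label{lem:rigid}
Suppose $(K,B_0)$ is a splitting of $B$ over $k$, with $B_0/k$ weakly mixing. If $(B',B'')$ is a splitting of $B$ over $K$, then $(B'\cap B_0,B''\cap B_0)$ is a splitting of $B_0$ over $k$, with the same transcendence degrees.
\end{lemma}

\begin{proof}
Let $\pi$ be the projector of $(B',B'')$, acting on $\Der_K(B)=B\otimes_{B_0}\Der_k(B_0)$. By Proposition~\ref{prop:sep}, $\pi=\sum c_j\pi_j$, where $c_j\in K$ and the $\pi_j$ are $k$-independent finite endomorphisms of $\Der_k(B_0)$. We show that each $c_j$ lies in $k$.

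Let $\partial\in\Der_k(K)$, extended so as to kill $B_0$. Then
\[
\dot\pi:=[\ad\partial,\pi]=\sum_j\partial(c_j)\pi_j
\]
is finite over $K$. Choose another extension $\widetilde\partial$ of $\partial|_K$ that preserves both $B'$ and $B''$, for instance by letting it kill transcendence bases of these fields over $K$. Then $\ad\widetilde\partial$ commutes with $\pi$. So $\dot\pi=[\ad\eta,\pi]$, where $\eta=\partial-\widetilde\partial\in\Der_K(B)$. For $u\in\Der_K(B'')$ this gives
\[
\dot\pi u=\pi[u,\eta]=[u,\pi\eta].
\]
In particular, $\dot\pi$ maps $T_{B''}$ to $T_{B'}$. By (S3) this map is $\sum\xi_i\otimes\omega_i$, with finite $\omega_i\in\Omega_{B''/K}$ and with $\xi_i\in\Der_K(B')$ independent over $B'$. Complete the $\xi_i$ to a basis of $\Der_K(B')$, and let $a_i\in B$ be the coefficient of $\xi_i$ in $\pi\eta$. The last display shows that $\omega_i=da_i$ in $\Omega_{B/B'}$.

Since $\omega_i$ is finite and the kernel of $d$ is $B'$, the element $a_i$ is finite over $B'$. By Lemma~\ref{lem:wm}(a) it lies in $B'$, so $\omega_i=0$. Thus $\dot\pi$ vanishes on $T_{B''}$, and by symmetry on $T_{B'}$. As $\partial$ was arbitrary, $c_j\in k$.

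So $\ker\pi=\Der_{B'}(B)$ is spanned by a set $\G\subseteq\Der_k(B_0)$. Applying Lemma~\ref{lem:const} to the coefficients of minimal polynomials over $KB_0$, we see that $B'=B^{\G}$ is algebraic over $KB_0^{\G}=K(B'\cap B_0)$. The same holds for $B''$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:isog}}
Clearly (ii) implies (iii).

Suppose (i) fails, and let $\alpha:Z\dto G$ and $b\in G$ be given by Corollary~\ref{cor:trans}. Then $(g,z)\mapsto(g+\alpha(z),z)$ conjugates $(G,\mathrm{id})\times Z$ to $(G,+b)\times Z$. But $(G,\mathrm{id})$ is not isogenous to $(G,+b)$, as no iterate of the latter has a nonconstant invariant function. So (iii) implies (i).

Now assume (i), and suppose $X\times Z\sim Y\times Z$. We are free to replace all the maps by a common iterate. By induction on dimension, some iterate of $Z$ is isogenous to a product of weakly mixing systems, each with the following property:
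\begin{itemize}
\item[($\star$)] it is positive-dimensional, and none of its iterates is isogenous to a product of two positive-dimensional systems.
\end{itemize}
Cancelling these one at a time, we may assume that $Z$ satisfies ($\star$).

After a further iteration, there is an algebraically closed $\sigma$-field $F$ with splittings $(A,B_0)$ and $(C,D_0)$ over $k$. Here $A$ and $C$ are the algebraic closures of $k(X)$ and $k(Y)$, and $B_0,D_0$ are those of two copies of $k(Z)$. Let $F_0$ be the compositum of these four function fields. If an algebraically closed $\sigma$-subfield $E$ is stable under $\Aut(F/F_0)$, then it is algebraic over the finitely generated $\sigma$-field $E\cap F_0$. In that case we say that $E$ \emph{comes from a system}.

Let $K=A\cap C$, $B$ and $D$ be as in Lemma~\ref{lem:base}, and let $e,n,B',B''$ be as in Lemma~\ref{lem:fitting}. The group $\Aut(F/F_0)$ stabilises $A,B_0,C,D_0$, and hence all of these fields. So $K$ comes from a system, say $R$, and so do $B'\cap B_0$ and $B''\cap B_0$. By Lemma~\ref{lem:rigid}, $Z$ is isogenous to the product of the last two systems. By ($\star$), the rank of $e^n$ is either $\dim Z$ or $0$.

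\smallskip\noindent
\emph{Case 1: the rank is $\dim Z$.}
Then $e$ is invertible on $T_B$, so $1-P$ is injective on $T_B$. Since $\dim T_B=\dim T_D$,
\[
\Der_K(F)=T_B\oplus T_C=\Der_A(F)\oplus\Der_D(F).
\]
Thus $(A,D)$ is a splitting over $K$, and so $(A,D_0)$ is a splitting over $k$. Proposition~\ref{prop:descent}, applied to $(A,D_0)$ and $(C,D_0)$, gives $X\sim Y$.

\smallskip\noindent
\emph{Case 2: $e$ is nilpotent.}
A $1$-form $\lambda\in\Omega_{F/K}$ vanishing on $T_A$ and $T_C$ satisfies $\lambda=\lambda\circ e$, and so is zero. Hence $\Der_B(F)+\Der_D(F)=\Der_K(F)$, which means that $B$ and $D$ are algebraically independent over $K$. On the other hand, Lemma~\ref{lem:modular} gives
\[
\Der_K(F)=\Der_A(F)+\Der_C(F)=T_B+T_D,
\]
so $\trdeg(F/K)\leq2\dim Z$. Therefore $(B,D)$ is a splitting over $K$. It follows that $(D,B_0)$ and $(B,D_0)$ are splittings over $k$.

Each of $B$ and $D$ is the algebraic closure of a copy of $k(R\times Z)$. Proposition~\ref{prop:descent}, applied to $(A,B_0)$ and $(D,B_0)$, gives $X\sim R\times Z$. Applied to $(C,D_0)$ and $(B,D_0)$, it gives $Y\sim R\times Z$. So $X\sim Y$ in this case too.\qed

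\section{Some applications}\label{sec:app}

\subsection{Roots and centralisers}

\begin{corollary}\label{cor:roots}
If $X$ is affine-free and $X^n\cong Y^n$ for some $n\geq1$, then $X\cong Y$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:af}, $X^n$ is affine-free, and hence so is $Y$. By Theorem~\ref{thm:ks}, each indecomposable system occurs as a factor equally often in $X^n$ and in $Y^n$. It therefore occurs equally often in $X$ and in $Y$.
\end{proof}

Write $\Cent(Z)$ for the group of birational transformations of $Z$ that commute with its dynamics.

\begin{corollary}\label{cor:cent}
Suppose $Z_1,\dots,Z_r$ are pairwise nonconjugate indecomposable affine-free systems. Then
\[
\Cent(Z_1^{n_1}\times\cdots\times Z_r^{n_r})=\prod_{i=1}^r\Cent(Z_i)\wr S_{n_i}.
\]
\end{corollary}

\begin{proof}
An element of the left-hand side induces an automorphism of the $\sigma$-field of the product. By Theorem~\ref{thm:ks} it permutes the function fields of the factors, and it can only send a factor to a conjugate one. The reverse inclusion is clear.
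\end{proof}

\subsection{Some affine-free systems}
By a \emph{H\'enon map} we mean an automorphism $(x,y)\mapsto(y,p(y)-ax)$ of $\AA^2$, with $a\neq0$ and $\deg p\geq2$.

\begin{proposition}\label{prop:examples}
The following systems are affine-free:
\begin{itemize}
\item[(a)] every endomorphism $f$ of $\PP^N$ of degree $d\geq2$ for which no reducible hypersurface $H$ satisfies $f^{-1}(H)\subseteq H$;
\item[(b)] every H\'enon map.
\end{itemize}
\end{proposition}

\begin{proof}
A rational variety has no nonconstant map to an abelian variety. So an equivariant map to an affine system lands in a coset of the linear part $\mathbb G_a^r\times\mathbb G_m^s$ of the group. Its additive coordinates span, together with $1$, a finite-dimensional $\sigma$-stable space $V$ of functions. Its multiplicative coordinates $u_i$ are such that each $\sigma u_i$ is a constant times a monomial in the $u_j$. We must show that all of these coordinates are constant.

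In (a), $\sigma$ multiplies the degree of a rational function by $d$, so $V=k$. If some $u_i$ is nonconstant, the zeros and poles of all the $u_i$ form a reducible hypersurface $H$ with $f^{-1}(H)\subseteq H$.

In (b), we use that a H\'enon map leaves no algebraic curve in $\AA^2$ invariant, irreducible or not~\cite[Proposition 4.2]{bs}. So the $u_i$ have no zeros or poles in $\AA^2$ and are constant, while $V$ consists of polynomials. If $V\neq k$, the elements of $V$ vanishing at a given fixed point form a nonzero $\sigma$-stable subspace. An eigenvector in this subspace defines an invariant curve, which is a contradiction.
\end{proof}

Together with Theorem~\ref{thm:exact}(a), this gives, for instance:

\begin{corollary}
Let $h$ be a H\'enon map, and let $f,g$ be birational transformations of $\AA^n$. Then $f\times h$ and $g\times h$ are conjugate in the Cremona group of rank $n+2$ if and only if $f$ and $g$ are conjugate in the Cremona group of rank $n$.
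\end{corollary}

Theorem~\ref{thm:isog} is a characterisation, whereas Theorem~\ref{thm:exact} gives only a sufficient condition. Shioda's example shows that the condition cannot be weakened to weak mixing. We do not know what happens in between.

\begin{question}
Which weakly mixing systems that are not affine-free can be cancelled up to conjugacy from every product?
\end{question}

\end{document}
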